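\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HFT}{\mathrm{HFT}}
\newcommand{\F}{\mathbb F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\begin{document}

\title{Unknotted closures and thin satellite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A knot is Floer thin if its knot Floer homology lies on one
diagonal. It has been conjectured that no prime satellite knot is
Floer thin. We construct infinitely many counterexamples. The
simplest has the same knot Floer homology as the alternating knot
$8_3$, and is not Khovanov thin over any field.
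\end{abstract}

\section{Introduction}

Knot Floer homology is a bigraded invariant defined by Ozsv\'ath
and Szab\'o \cite{OSzKnot} and by Rasmussen \cite{Ras}. For an
alternating knot, or more generally a quasi-alternating one, the
two gradings determine each other \cite{OSzAlt,MO}. It is natural to
ask how much of the topology of alternating knots follows from this
property alone. The subject of this paper is the absence of
essential tori.

\begin{defn}
Let $M$ and $A$ be the Maslov and Alexander gradings on $\HFK(K)$,
and let $\delta=M-A$. The knot $K$ is {\it Floer thin} if $\HFK(K)$
is supported in one $\delta$--grading. It is {\it Khovanov thin}
over a field if its reduced Khovanov homology over that field is
supported in one $\delta$--grading.
\end{defn}

Menasco \cite{Men} proved that a prime alternating knot is never a
satellite. The expected generalization is the following.

\begin{conj}{\rm(See \cite{Dey}.)}\label{conj:Thin}
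A prime satellite knot is not Floer thin.
\end{conj}

Dey \cite{Dey} proved the conjecture for cables, after Petkova
\cite{Pet} had computed the Floer homology of many cables of thin
knots. Further families of patterns are treated in
\cite{PW,Bod1,Bod2}. Boyer, Gordon and Hu \cite{BGH} proved that the
double branched cover of a prime satellite knot is never an
L--space. Hence such a knot is neither quasi-alternating nor
Khovanov thin over $\mathbb Z/2\mathbb Z$. Our main theorem says that
the conjecture is nevertheless false.

\begin{thm}\label{thm:Main}
There are infinitely many prime satellite knots which are Floer
thin.
\end{thm}

The first knot in our family is easy to describe. It is one of the
generalized Whitehead doubles studied by Levine \cite{Lev}.

\begin{thm}\label{thm:Example}
Plumb an annulus whose core is the right-handed trefoil with framing
$2$ to an annulus whose core is the left-handed trefoil with framing
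$-2$. Let $D$ be the boundary of the resulting surface. Then $D$ is
a prime satellite knot, and $\HFK(D)\cong\HFK(8_3)$ as bigraded
groups. In particular $D$ is Floer thin. Its Jones polynomial is
\begin{equation}\label{eq:Jones}
V_D=3-3[1]+2[2]-[4]+[5]-[7]+2[8]-[9],\qquad [n]=t^n+t^{-n},
\end{equation}
and $D$ is not Khovanov thin over any field.
\end{thm}

With rational coefficients, Khovanov thin knots are Floer thin by
Dowlin's spectral sequence \cite{Dow}; see \cite{KWZ} for a
comparison of the two notions. By the Universal Coefficients
Theorem $D$ is also Floer thin over $\mathbb Q$, so the converse
fails. Theorem~\ref{thm:Main}, together with \cite{BGH} and the
spectral sequence of \cite{OSzBr}, also gives:

\begin{cor}
There are infinitely many prime Floer thin knots whose double
branched covers are not L--spaces. They are not Khovanov thin over
$\mathbb Z/2\mathbb Z$.
\end{cor}

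One step of the proof parallels Ni's work on cosmetic surgeries
\cite[Theorem~3.1]{Ni}. Ni observed that a part of Floer homology
which vanishes for one filling of a knot complement has rank $qC$ in
the filling at distance $q$, for a constant $C$. We use a similar
principle for tangles. If one closure of a tangle is the unknot,
then all but one component of its Floer invariant pairs to zero with
that closure, and these components contribute $qC$ generators to a
closure at distance $q$. We apply the principle on both sides of a
Conway sphere at once, with slopes chosen so that the mixed terms
vanish. What remains is one generator and a block of $CC'$
generators. In our examples the companion shifts the
$\delta$--grading of this block, and the mirror companion on the other
side shifts it back.

The curve invariant we use is due to Zibrowius \cite{Z1,Z2}. The
Khovanov analogue of Lemma~\ref{lem:Structure} below appears in
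\cite{KLMWZ}. The special behavior of the $2$--twisted Whitehead
doubles of the trefoil, which is our starting point, is known from
\cite{Hed,BS}.

Floer homology is taken with coefficients in
$\F=\mathbb Z/2\mathbb Z$ from now on.

\section{Pairing theorems}

This section collects the results that we quote. We begin with
notation.

A {\it tangle} $T$ is a pair of disjoint properly embedded arcs in a
$3$--ball $B$. A {\it slope} is an isotopy class of simple closed
curves in $\partial B-\partial T$ with two punctures on each side.
The {\it distance} $\Delta(c,c')$ is half the geometric intersection
number. In the usual coordinates slopes are elements of
$\mathbb Q\cup\{\infty\}$, and $\Delta(\frac pq,\frac rs)=|ps-qr|$.
Let $Q_c$ be the rational tangle in whose complement $c$ bounds a
disk. The {\it closure} $T(c)\subset S^3$ is obtained by attaching to
$(B,T)$ a rational tangle in whose complement $c$ bounds a disk. We
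write $\Sigma(T)$ and $\Sigma(K)$ for double branched covers.

Zibrowius \cite{Z1} associates to a tangle in an oriented ball a
finite, relatively $\delta$--graded collection $\HFT(T)$ of immersed
curves with local systems in $\partial B-\partial T$. By \cite{Z2},
each component $\gamma$ is either {\it rational} or {\it special}. In
both cases it lifts to the planar cover of $\partial B-\partial T$
as a nearly straight line, so it has a slope $\sigma(\gamma)$. We
define its {\it weight} $\ell(\gamma)$ to be the period of this line,
measured in units of the period of a rational curve, times the
dimension of the local system. Special curves have even weight.

Suppose that $S^3=B\cup B'$, and that $T\subset B$ and $T'\subset B'$
have the same endpoints. For components $\gamma$ of $\HFT(T)$ and
$\gamma'$ of $\HFT(T')$, let $\langle\gamma,\gamma'\rangle$ be their
Lagrangian Floer homology in the common boundary. Here one of the
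two curves is mirrored as in \cite{Z1}. This does not affect slopes
or weights, and the pairing is symmetric in the two tangles.

\begin{thm}{\rm\cite{Z1,Z2,KWZ}}\label{thm:Pairing}
\begin{itemize}
\item[{\rm(1)}] If $T\cup T'$ is a knot, then as relatively
$\delta$--graded groups
$$\HFK(T\cup T')\otimes\F^2\cong
\bigoplus_{\gamma,\gamma'}\langle\gamma,\gamma'\rangle,$$
where $\F^2$ is supported in one grading.

\item[{\rm(2)}] If $\sigma(\gamma)\ne\sigma(\gamma')$, then
$\langle\gamma,\gamma'\rangle$ is supported in one grading
$\delta(\gamma,\gamma')$, and has dimension
$2\ell(\gamma)\ell(\gamma')\Delta(\sigma(\gamma),\sigma(\gamma'))$.

\item[{\rm(3)}] If two components $\gamma_1,\gamma_2$ of $\HFT(T)$ have
the same slope, and $\gamma'$ has a different slope, then
$\delta(\gamma_1,\gamma')-\delta(\gamma_2,\gamma')$ does not depend on
$T'$ or $\gamma'$.

\item[{\rm(4)}] Up to a grading shift, there is exactly one curve $r_c$
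of slope $c$ and weight $1$, and $\HFT(Q_c)=r_c$. If
$\sigma(\gamma)=c$, then $\langle\gamma,r_c\rangle$ is either zero, or
nonzero in two adjacent gradings. The group $\langle r_c,r_c\rangle$
has dimension one in each of two adjacent gradings.
\end{itemize}
\end{thm}

Part (1) is the gluing theorem of \cite{Z1}. The statements about
gradings are in \cite{KWZ}. The dimension in (2) is the number of
intersection points of two families of lines, counted with the
dimensions of the local systems.

Let $J$ be the right-handed trefoil, and let $D_+(J,s)$ be its
$s$--twisted Whitehead double with a positive clasp. We need three
cases of Hedden's formula.

\begin{thm}{\rm\cite[Theorem~1.2]{Hed}}\label{thm:Hedden}
For $s=1,2,3$, the dimension of $\HFK(D_+(J,s))$ is $11,9,13$,
respectively. For $s=2$, eight generators have $\delta=-2$ and one has
$\delta=0$.
\end{thm}

\section{A closure formula}

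The first result of this section is the analogue for tangles of Ni's
formula. The second is its two-sided version.

\begin{prop}\label{prop:Closure}
Suppose $T(b)$ is the unknot. Then there are a slope $a$ with
$\Delta(a,b)=1$ and an integer $C\ge0$, $C\ne1$, such that $T(a)$ has
two components, and
\begin{equation}\label{eq:Closure}
\dim\HFK(T(c))=\Delta(a,c)+C\,\Delta(b,c)
\end{equation}
whenever $T(c)$ is a knot.
\end{prop}

The slopes $c$ for which $T(c)$ is a knot are dense, so
(\ref{eq:Closure}) determines $a$ and $C$. In particular they do not
depend on the orientation of the ball.

\begin{defn}
A knot $K$ is {\it concentrated} if one $\delta$--grading contains all
but at most one of the generators of $\HFK(K)$. A tangle $T$ with a
chosen slope $b$ is {\it good} if $T(b)$ is the unknot and $T(c)$ is a
concentrated knot for some $c\ne b$. We call the triple $(a,b,C)$
from Proposition~\ref{prop:Closure} the {\it data} of $T$.
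\end{defn}

Being good is also independent of the orientation of the ball.

\begin{thm}\label{thm:Glue}
Let $T,T'$ be good tangles with data $(a,b,C)$ and $(a',b',C')$. Glue
them by a homeomorphism which takes $a$ to $b'$ and $b$ to $a'$. Then
$T\cup T'$ is a knot, and
$$\HFK(T\cup T')\cong\F\oplus\F^{CC'},$$
where each of the two summands is supported in one
$\delta$--grading. In particular, $T\cup T'$ is concentrated.
\end{thm}

\subsection{Tangles with an unknotted closure}

\begin{lem}\label{lem:Structure}
Suppose $T(b)$ is the unknot. Then $\HFT(T)=r_a\sqcup X$, where
$\Delta(a,b)=1$, and every component $\gamma$ of $X$ satisfies
$$\sigma(\gamma)=b,\qquad \langle\gamma,r_b\rangle=0,\qquad
\ell(\gamma)\ge2.$$
\end{lem}
\begin{proof}
By Theorem~\ref{thm:Pairing}(1), the pairing of $\HFT(T)$ with $r_b$
is $2$--dimensional and is supported in one grading. By (4), every
component of slope $b$ therefore pairs to zero with $r_b$. Such a
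component is not $r_b$, so its weight is at least $2$. By (2), there is
exactly one other component. It has weight $1$, and its slope $a$
satisfies $\Delta(a,b)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Closure}]
Take $a$ and $X$ as in Lemma~\ref{lem:Structure}, and let $C$ be the
sum of the weights of the components of $X$. Then $C\ne1$.

Pair $\HFT(T)$ with $r_a$. The curves in $X$ contribute an even
dimension to each grading, while $\langle r_a,r_a\rangle$ has dimension
one in two gradings. So the total dimension in some grading is odd,
and by Theorem~\ref{thm:Pairing}(1) the closure $T(a)$ is not a knot.

Now suppose $T(c)$ is a knot, so that $c\ne a$. If $c=b$, both sides of
(\ref{eq:Closure}) equal $1$. Otherwise (\ref{eq:Closure}) follows from
Theorem~\ref{thm:Pairing}(1) and (2).
\end{proof}

\begin{lem}\label{lem:Pure}
Suppose $T$ is good, and let $\gamma'$ be a component of the
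invariant of any tangle glued to $T$, with $\sigma(\gamma')\ne b$.
Then $\delta(\gamma,\gamma')$ is the same for all components $\gamma$
of $X$.
\end{lem}
\begin{proof}
Let $c\ne b$ be a slope for which $T(c)$ is a concentrated knot. Each
component $\gamma$ of $X$ contributes $\ell(\gamma)\Delta(b,c)\ge2$
generators to $\HFK(T(c))$, all in the grading $\delta(\gamma,r_c)$. At
most one grading of a concentrated knot contains two or more
generators. So the claim holds for $\gamma'=r_c$. It holds in general
by Theorem~\ref{thm:Pairing}(3).
\end{proof}

\subsection{Gluing two good tangles}

\begin{proof}[Proof of Theorem~\ref{thm:Glue}]
Since $T(a)$ has two components, $T$ connects its four endpoints in
the same way as $Q_a$. Similarly, $T'$ connects them in the same way
as a rational tangle of slope $a'=b$. Since $\Delta(a,b)=1$, the union
of these two rational tangles is a knot. Hence so is $T\cup T'$.

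Orient both balls as submanifolds of $S^3$ and apply
Lemma~\ref{lem:Structure} to each tangle. On the common boundary,
$$\HFT(T)=r_a\sqcup X,\qquad \HFT(T')=r_b\sqcup X',$$
where $X$ has slope $b$ and $X'$ has slope $a$. The same lemma shows
that both mixed terms vanish:
$$\langle X,r_b\rangle=0,\qquad\langle r_a,X'\rangle=0.$$
Hence
$$\HFK(T\cup T')\otimes\F^2\cong
\langle r_a,r_b\rangle\oplus\langle X,X'\rangle.$$
The first summand has dimension $2$ and lies in one grading. The
second has dimension $2CC'$. For components $\gamma$ of $X$ and
$\gamma'$ of $X'$, the grading $\delta(\gamma,\gamma')$ is independent
of $\gamma$ by Lemma~\ref{lem:Pure} for $T$, and independent of
$\gamma'$ by Lemma~\ref{lem:Pure} for $T'$. So the second summand also
lies in one grading.
\end{proof}

\begin{construction}\label{constr:Double}
Let $(B,T)$ be a good tangle with data $(a,b,C)$. Since
$\Delta(a,b)=1$, we can identify $\partial B$ with a round sphere so
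that $\partial T$ consists of the corners of a square inscribed in the
equator, and $a,b$ are the two great circles which are perpendicular
to the equator and bisect the sides of the square. Let $\rho$ be the
rotation of $\partial B$ by $\pi$ about a diagonal of the square. It is
an orientation preserving involution which preserves $\partial T$ and
exchanges $a$ and $b$. Glue two copies of $(B,T)$ by $\rho$. By
Theorem~\ref{thm:Glue} the result is a knot, which we denote by
$K(T)$. \qed
\end{construction}

\begin{prop}\label{prop:Thin}
If $T$ is good, then $\HFK(K(T))$ has dimension $1+C^2$ and is
supported in the grading $\delta=0$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:Glue}, $\HFK(K(T))$ has one generator in some
grading $\delta_0$ and $C^2$ further generators in some grading
$\delta_1$.

Since $\rho$ is an involution, exchanging the two copies of $B$ defines
a homeomorphism of $S^3$ preserving $K(T)$. Since $\rho$ preserves the
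orientation of $\partial B$, the two copies inherit opposite
orientations from $S^3$. So this homeomorphism reverses orientation,
and $K(T)$ is equivalent to its mirror image. Mirroring negates
$\delta$, so the dimensions in the gradings $\delta$ and $-\delta$ are
equal.

If $C=0$, this gives $\delta_0=0$. Otherwise $C^2>1$, so $\delta_1$ is
the only grading of dimension greater than one, and $\delta_1=0$. Then
the remaining generator must also have $\delta_0=0$.
\end{proof}

\section{Thin satellites}

We need two good tangles. For the first, take a band in $B$ whose
ends lie on $\partial B$ and whose core is an arc tied in the trefoil
$J$. Let $T_0$ consist of the two edges of the band, and let
$b=\infty$ be the slope which encircles an end of the band. Choose
coordinates on slopes so that, for each integer $s$, the closure
$T_0(2s-4)$ is the boundary of the annulus with core $J$ and framing
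$s$. Thus the slope $0$ corresponds to framing $2$.

\begin{lem}\label{lem:T0}
The tangle $T_0$ is good, with data $(0,\infty,4)$.
\end{lem}
\begin{proof}
The closure $T_0(\infty)$ bounds the band, so it is the unknot. The
Whitehead double $D_+(J,s)$ is the closure at the slope
$2s-4+\frac\varepsilon2$, where $\varepsilon=\pm1$ does not depend on
$s$. By Theorem~\ref{thm:Hedden}, $D_+(J,2)$ is concentrated. So $T_0$
is good.

The slope $a$ is an integer. Set $u=\varepsilon-2a$. By
(\ref{eq:Closure}) and Theorem~\ref{thm:Hedden},
$$|u-4|+2C=11,\qquad|u|+2C=9,\qquad|u+4|+2C=13.$$
The last two equations give $u\ge0$, and then the first two give
$u=1$ and $C=4$. Hence $a=0$ or $a=-1$. The closure $T_0(-1)$ bounds a
M\"obius band, so it is a knot. As $T_0(a)$ has two components, $a=0$.
\end{proof}

The second tangle is the pretzel tangle $P=Q_{1/2}+Q_{-1/3}$, in
Conway's notation. Its invariant is computed in \cite{Z1}, but we can
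also read off its data from (\ref{eq:Closure}).

\begin{lem}\label{lem:P}
The tangle $P$ is good, with data $(\frac12,0,4)$.
\end{lem}
\begin{proof}
The closure $P(c)$ is the numerator closure of
$Q_{1/2}+Q_{-1/3}+Q_{-c}$. Thus $P(0)$ is the unknot, $P(1)$ is a
two-bridge knot of determinant $5$, and $P(\frac13)$ is the
$(2,-3,-3)$ pretzel knot, which is a $(3,4)$ torus knot. The knot
$P(1)$ is alternating, hence thin, so $P$ is good. The knot Floer
homologies of $P(1)$ and $P(\frac13)$ both have dimension $5$. Writing
$a=\frac1n$, we get
$$|n-1|+C=|n-3|+C=5$$
from (\ref{eq:Closure}). So $n=2$ and $C=4$.
\end{proof}

\begin{construction}\label{constr:Iterate}
We define good tangles $T_1,T_2,\dots$ inductively. Given $T_k$ with
data $(a,b,C)$, glue it to $P$ so that $a$ goes to $0$ and $b$ goes to
$\frac12$. By Theorem~\ref{thm:Glue} and Lemma~\ref{lem:P}, the result
is a concentrated knot $L_k$. Let $T_{k+1}$ be the tangle obtained
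from $(S^3,L_k)$ by removing the ball which contains the subtangle
$Q_{-1/3}$ of $P$.

One closure of $T_{k+1}$ is $L_k$. Another is obtained by inserting
$Q_0$ in place of $Q_{-1/3}$. This turns $P$ into $Q_{1/2}$, so that
closure is $T_k(b)$, the unknot. Hence $T_{k+1}$ is good. \qed
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $K_k=K(T_k)$ for $k\ge0$. By Proposition~\ref{prop:Thin}, each
$K_k$ is Floer thin. We obtain the remaining properties from the
double branched covers.

Let $U\cong D^2\times I$ be a neighborhood of the band which defines
$T_0$. The closure $E$ of $B-U$ is the exterior of $J$. A meridian of
$J$ bounds a disk in $U$ which meets $T_0$ twice, so $E$ lifts to two
copies of itself in $\Sigma(T_0)$. The preimage of $U$ is a solid
torus. It meets each copy of $E$ in an annulus which is meridional in
$E$ and longitudinal in the solid torus. So $\Sigma(T_0)$ is the
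exterior of a connected sum of two trefoils. It is irreducible and has
incompressible boundary. If $\mathcal T$ is a torus in the interior of
$E$ parallel to $\partial E$, then the two lifts of $\mathcal T$ are
incompressible in $\Sigma(T_0)$.

The tangle $T_{k+1}$ is the union of $T_k$ and the complement of
$Q_{-1/3}$ in $P$. The double branched cover of this complement is a
cable space, Seifert fibered over an annulus with one singular fiber
of order $2$. So $\Sigma(T_k)$ is obtained from $\Sigma(T_0)$ by
attaching $k$ cable spaces in succession, and $\Sigma(K_k)$ is the
union of two copies of $\Sigma(T_k)$. All the pieces are irreducible
and have incompressible boundary. Hence $\Sigma(K_k)$ is irreducible,
and each piece is $\pi_1$--injective in it.

The double branched cover of a composite knot is reducible, so $K_k$
is prime. A compressing disk for $\mathcal T$ in $S^3-K_k$ would lift to
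$\Sigma(K_k)$, so $\mathcal T$ is incompressible. The solid torus
bounded by $\mathcal T$ has a meridian disk which meets $K_k$ twice. So
the winding number of $K_k$ is even, and $K_k$ is not the core.
Therefore $K_k$ is a satellite of the trefoil.

Finally, the tori $\partial\Sigma(T_j)$, $0\le j\le k$, in one half of
$\Sigma(K_k)$ are disjoint and incompressible. Any two of them cobound
a union of cable spaces, so no two are parallel. By Kneser--Haken
finiteness, a given manifold occurs as $\Sigma(K_k)$ for only finitely
many $k$. So the $K_k$ represent infinitely many knot types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Example}]
We first identify $K_0$ with $D$. In
Construction~\ref{constr:Double}, the points of $\partial T_0$ cut the
equator into four arcs. The ends of the band are the two arcs disjoint
from $b$. The ends of the band in the second copy of $B$ are the other
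two arcs. The two bands and one hemisphere therefore form a plumbing
of two annuli, with boundary $K_0$. The first annulus has boundary
$T_0(a)=T_0(0)$, so it has core $J$ and framing $2$. The second is its
mirror image. Thus $K_0=D$, and $D$ is a prime satellite knot.

By Proposition~\ref{prop:Thin} and Lemma~\ref{lem:T0}, $\HFK(D)$ has
dimension $17$ and is supported in $\delta=0$. The plumbed surface has
Seifert matrix
$\left(\begin{smallmatrix}2&1\\0&-2\end{smallmatrix}\right)$, so the
Alexander polynomial of $D$ is $-4t+9-4t^{-1}$. The knot $8_3$ is
alternating, has signature zero, and has the same Alexander
polynomial. So its Floer homology is also supported in $\delta=0$
\cite{OSzAlt}, and the two bigraded groups are isomorphic.

To compute $V_D$ we use the Kauffman bracket \cite{Lick}. The skein
space of a ball with four marked points has a basis of two
idempotents $f_0,f_2$, whose sum is the unknotted, untwisted band. A
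band with core $J'$ and framing $s$ equals
$$f_0+x f_2,\qquad x=t^{-2s}\,V^{(3)}_{J'}(t),$$
where $V^{(3)}$ is the Jones polynomial colored by the
$3$--dimensional representation, normalized to be $1$ on the unknot.
Consider the boundary of a plumbing of two annuli, with parameters $x$
and $y$. The framing given by the surface is the Seifert framing, so
the normalized bracket is the Jones polynomial. It is affine in each
of $x$ and $y$. If one annulus is unknotted and untwisted, the boundary
is the unknot. Hence the Jones polynomial has the form
$$1+\kappa\,(1-x)(1-y).$$
The figure-eight knot has $x=t^{-2}$, $y=t^2$ and Jones polynomial
$t^{-2}-t^{-1}+1-t+t^2$. This gives
$$\kappa=-\frac{1+t+t^2}{(1+t)^2}.$$

For the right-handed trefoil,
$$V^{(3)}_J=t^2+t^5-t^7+t^8-t^9-t^{10}+t^{11};$$
see \cite{Mas}. For $D$ we have $x=t^{-4}V^{(3)}_J$ and
$y(t)=x(t^{-1})$. Put
$$g(t)=\frac{1-x}{1+t}=-t^{-2}+t^{-1}-t+t^2-t^4+2t^5-t^6.$$
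Then $V_D=1-(t^{-1}+1+t)\,g(t)g(t^{-1})$, and
$$g(t)g(t^{-1})=10-6[1]-[2]+5[3]-4[4]+3[6]-3[7]+[8].$$
This proves (\ref{eq:Jones}).

The Jones polynomial is the graded Euler characteristic of reduced
Khovanov homology over any field. So the Jones polynomial of a Khovanov
thin knot has coefficients of one sign in even degrees. In
(\ref{eq:Jones}) the constant term is $3$ and the coefficient of $t^4$
is $-1$. Hence $D$ is not Khovanov thin over any field.
\end{proof}

\end{document}
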